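# Finite-Length Scaling at the Threshold of Orthogonal/Vector AMP: Dispersion and Optimal Number of Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves a finite-length scaling law at the threshold of Bayes-optimal orthogonal/vector approximate message-passing (AMP). For right-orthogonally invariant sensing matrices, the best success probability among algorithms that use $N^{1/2-\epsilon}$ matrix-vector products is a Gaussian tail in a window of width $N^{-1/2}$. The variance of this Gaussian has a single-letter formula. Inside the window, the optimal number of iterations is $N^{1/4}$ times an explicit random variable. The converse allows arbitrary memory and arbitrary computation between products. It is attained, instance by instance, by an efficient long-memory version of orthogonal AMP.

## I. Introduction

Suppose that a signal $x\in\mathbb R^N$ is observed through
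$$y=Ax+w,\qquad w\sim\mathcal N(0,\sigma^2I_M),\quad \sigma^2>0. \tag{1}$$
The elements of $x$ are independent copies of a variable $X$ with zero mean and unit variance. The sensing matrix $A$ is right-orthogonally invariant, and $A,x,w$ are independent.

Approximate message-passing (AMP) [1], [2] and orthogonal/vector AMP (OAMP) [3]–[5] are described by state evolution when $N\to\infty$ with the number of iterations fixed. Takeuchi [6] used a long-memory sufficient statistic to prove that state evolution for Bayes-optimal OAMP converges. Its limit can jump from a large error to a small one as the compression ratio crosses a threshold [7]. Near that threshold, state evolution does not determine how likely a finite system is to reach the small error, or how long this takes.

For sparse-graph codes on the erasure channel, the first question is answered by a finite-length scaling law [8], [9]. Extensions to other channels were proposed in [10]. A Gaussian law is also known for convex recovery programs [11]. For AMP, there are finite-sample bounds around state evolution [12], [13] and optimality results for a fixed number of iterations [14], [15]. They do not resolve the critical window. A recent low-degree lower bound for the spiked Wigner model [16] weakens at the critical point, where its authors leave the true complexity undecided.

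The purpose of this paper is to answer both questions. For example, let $A$ have independent $\mathcal N(0,1/N)$ elements, with threshold ratio $\delta$. The number of measurements at which the best matrix-vector algorithm fails with probability $P_{\rm e}$ is
$$M=\delta N+\gamma_{\rm B}^*\sqrt{\Omega N}\,Q^{-1}(P_{\rm e})+o(\sqrt N). \tag{2}$$
Here $Q$ is the Gaussian tail function, $\gamma^*_{\rm B}$ is the effective signal-to-noise ratio at the threshold, and $\Omega$ is given in (12). It plays the role of channel dispersion [17]. In particular, exactly at the threshold, the small error is efficiently reachable with probability $1/2$, although state evolution converges to the large error.

The proof has four steps. The first constructs an exact finite-length version of the sufficient statistic of [6] for an arbitrary algorithm. It uses Haar conditioning [4], [5] and the orthogonalization of [15].

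The second proves an approximate orthogonality principle by a change of measure, in the spirit of query lower bounds [18]. This gives a recursion whose error after $k$ products is about $k/N$, with no stability assumption.

The third is a central limit theorem for the $N^{-1/2}$ term of that recursion. Its variance depends on the entire trajectory, but the dependence cancels at the threshold.

The last shows that a reorthogonalized OAMP follows the recursion through the threshold. The converse covers conventional OAMP. Whether conventional OAMP also attains the law, without reorthogonalization, is not settled here.

Section II introduces the sufficient statistic, Section III the algorithm, and Section IV the main results. Sections V and VI contain the proofs.

## II. Adaptive Measurements

### A. Two Modules

Throughout, $\langle u,v\rangle=u^{\rm T}v/N$ and $\|v\|^2=\langle v,v\rangle$. Write $A=U\Sigma V^{\rm T}$, with $V$ Haar-distributed and independent of $(U,\Sigma)$. Let $\Lambda=\Sigma^{\rm T}\Sigma/\sigma^2={\rm diag}(\lambda_i)$.

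We call $V^{\rm T}v$ and $v$ the A- and B-coordinates of one vector, and use one symbol for both. Element-wise operations are performed in the coordinates of the module concerned. In A-coordinates,
$$b:=\Sigma^{\rm T}U^{\rm T}y/\sigma^2=\Lambda x+\Lambda^{1/2}n,\qquad n\sim\mathcal N(0,I_N).$$
The rest of $y$ is independent noise. The linear module A and the nonlinear module B use the element-wise estimators
$$\eta_{\rm A}(S,\gamma)=\frac{S+b}{\gamma+\lambda},\qquad \eta_{\rm B}(S,\gamma)=\frac{\mathbb E[Xe^{SX-\gamma X^2/2}]}{\mathbb E[e^{SX-\gamma X^2/2}]}.$$
Primes on $\eta$ denote derivatives in $S$. With $P_\Lambda$ the limiting distribution of the $\lambda_i$ and $Z\sim\mathcal N(0,1)$, the errors are
$$m_{\rm A}(\gamma)=\int\frac{dP_\Lambda(\lambda)}{\gamma+\lambda},\qquad m_{\rm B}(\gamma)=\mathbb E\big[\{X-\eta_{\rm B}(\gamma X+\sqrt\gamma Z,\gamma)\}^2\big].$$

Put $F_s(\gamma)=1/m_s(\gamma)-\gamma$, $\Phi_{\rm A}=F_{\rm B}\circ F_{\rm A}$, and $\Phi_{\rm B}=F_{\rm A}\circ F_{\rm B}$. Let $s(k)={\rm A}$ for even $k$ and $s(k)={\rm B}$ for odd $k$. State evolution for Bayes-optimal OAMP is
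$$\bar D_{k+1}=m_{s(k)}(\bar\gamma_k),\qquad \bar\gamma_{k+1}=F_{s(k)}(\bar\gamma_k),\qquad \bar D_0=\bar\gamma_0=1. \tag{3}$$

### B. Matrix-Vector Algorithms

A *matrix-vector algorithm* knows the prior, $\sigma^2,U,\Sigma,y$, and has private randomness. It accesses $V$ only through products with adaptively chosen vectors. A *round* is one product with $V$ followed by one with $V^{\rm T}$. All other computation is unrestricted. The class contains AMP, OAMP, their long-memory versions, and every method based on products with $A$ and $A^{\rm T}$.

A redundant query can be replaced by a new one. By Gram–Schmidt, we may therefore take the queries $\ell_1,\ell_2,\dots$ to be orthonormal. Step $k$ chooses the $s(k-1)$-coordinates of $\ell_k$ and receives its $s(k)$-coordinates. Let $P_k$ be the projection onto $L_k={\rm span}(\ell_1,\dots,\ell_k)$.

### C. Sufficient Statistic

The following quantities depend on $x$ and are used only in the analysis:
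$$c_k=\langle x,\ell_k\rangle,\qquad D_k=\|x-P_kx\|^2,\qquad \theta_k=(x-P_kx)/D_k,$$
$$\gamma_k=1/D_k-\gamma_{k-1},\qquad S_k=P_kx/D_k-S_{k-1}. \tag{4}$$
At negative indices, $\gamma,\bar\gamma,S,\theta,1/D,1/\bar D$ are zero. Set $a_0=D_0^{-1/2}$ and $z_0=-a_0x$. For $k\ge1$, define $a_k$ and $z_k$ by
$$a_k=\frac{c_k}{\sqrt{D_{k-1}D_k}},\qquad \ell_k=c_k\theta_{k-1}+\sqrt{D_k/D_{k-1}}\,z_k .$$
Let $J_k=\{0\le j\le k:s(j)=s(k)\}$. Let $\Pi_k$ project onto ${\rm span}(x,L_k)$, with $\Pi_{-1}=0$.

**Lemma 1.** *As long as $D_k>0$, the following hold.*

- *The vectors $z_0,\dots,z_k$ form an orthonormal basis of ${\rm span}(x,L_k)$, and*
$$\theta_k=-\sum_{j\le k}a_jz_j,\qquad \gamma_k=\sum_{j\in J_k}a_j^2,\qquad S_k=\gamma_kx+\sum_{j\in J_k}a_jz_j. \tag{5}$$
- *For $k\ge1$, we have $S_k-S_{k-2}=a_kY_k$, where*
$$Y_k=a_kx+z_k=a_kP_{k-1}x+(1+a_k^2D_{k-1})^{1/2}\ell_k. \tag{6}$$
- *The run can be generated from independent standard Brownian motions $B_{\rm A},B_{\rm B}$ in $\mathbb R^N$, independent of $x$, $n$, and the private randomness, so that*
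$$a_k\phi_k=B_{s(k)}(\gamma_k)-B_{s(k)}(\gamma_{k-2}),\qquad z_k=(I-\Pi_{k-1})\phi_k/R_k. \tag{7}$$
*Here $R_k$ is the normalizing constant. Given the past, which includes $x$, $n$, and the private randomness, $a_k$ is known and $\phi_k$ is standard Gaussian.*

*Proof.* Since $D_k=D_{k-1}-c_k^2$, we have $a_k^2=1/D_k-1/D_{k-1}$. The projection of $\ell_k$ onto ${\rm span}(x,L_{k-1})$ is $c_k\theta_{k-1}$, which proves orthonormality. Substitution gives $\theta_k=\theta_{k-1}-a_kz_k$, and (5) and (6) follow from (4).

Given the past, $c_k$ can be computed in the $s(k-1)$-coordinates, and $V$ is Haar on the complement of ${\rm span}(x,L_{k-1})$. Hence the $s(k)$-coordinates of $z_k$ are uniform on the unit sphere of that complement. Those of $z_0$ are uniform on the whole sphere.

Rule (7) generates these laws by the strong Markov property. Indeed, by induction, the times $\gamma_j$ with $s(j)=s$ are stopping times for $B_s$ when all other randomness is placed in the initial sigma-field. If $a_k=0$, we draw $\phi_k$ independently. ∎

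## III. Reorthogonalized OAMP

### A. Long-Memory Processing

Reorthogonalized OAMP (R-OAMP) imitates (4), using estimates $\hat c_k$ of $c_k$. It starts from $\hat x_0=\hat S_0=0$ and $\hat D_0=\hat\gamma_0=1$. Step $k\ge1$ computes
$$\hat\mu_{k-1}=\eta_{s(k-1)}(\hat S_{k-1},\hat\gamma_{k-1}),\qquad \ell_k=\frac{(I-P_{k-1})\hat\mu_{k-1}}{\|(I-P_{k-1})\hat\mu_{k-1}\|}, \tag{8}$$
$$\hat x_k=\hat x_{k-1}+\hat c_k\ell_k,\qquad \hat D_k=\hat D_{k-1}-\hat c_k^2,$$
$$\hat S_k=\hat x_k/\hat D_k-\hat S_{k-1},\qquad \hat\gamma_k=1/\hat D_k-\hat\gamma_{k-1}. \tag{9}$$
If the denominator in (8) vanishes, a fixed rule selects a new direction. The algorithm outputs $\hat x_k$ as soon as $\hat D_k\le D^{\rm stop}$, a positive level chosen below.

Equation (9) is the usual extrinsic update of OAMP. Equation (8) is full reorthogonalization, as in the Lanczos method. Step $k$ costs one product, one element-wise estimation, and $O(Nk)$ further operations.

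### B. Step Sizes

To estimate $c_k$, we split off a small amount of information by adding noise, as in data fission [19]. Fix a constant $\lambda_{\max}\ge\max_i\lambda_i$ and let
$$\zeta=N^{-0.52},\qquad k_1=2\lceil N^{1/5}\rceil,\qquad K=\lceil N^{0.04}\rceil .$$
Draw independent standard Gaussian vectors $n',n''$. In (8), module A uses $\tilde b=b+\sqrt\zeta\Lambda^{1/2}n'$ in place of $b$. In A-coordinates, define
$$g=(1+\zeta)\Lambda^{1/2}n'+\{(1+\zeta)(\lambda_{\max}I-\Lambda)\}^{1/2}n'',\qquad h_k=\frac{(-1)^{k+1}\langle g,\ell_k\rangle}{\sqrt\zeta}. \tag{10}$$

For $k\le k_1$, use the state evolution value $\hat c_k=(\bar D_{k-1}-\bar D_k)^{1/2}$. For $k>k_1$, let $\bar h_k=K^{-1}\sum_{i=0}^{K-1}h_{k-2i}$ and use
$$\hat c_k=\frac{\hat h_k}{\hat\gamma_{k-1}},\qquad \hat h_k=\begin{cases}\bar h_k&\text{if }|\bar h_k-h_k|\le N^{-0.23},\\ h_k&\text{otherwise.}\end{cases} \tag{11}$$

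## IV. Main Results

### A. Assumptions

**Assumption 1.** The moment generating function of $X$ is finite, and $\eta_{\rm B}'$ is bounded on $\mathbb R\times[0,\Gamma]$ for every $\Gamma$.

This is a locally uniform version of the Lipschitz assumption in [6]. It holds for bounded priors and for finite Gaussian mixtures, including the Bernoulli–Gaussian prior.

**Assumption 2.** The smallest fixed point $\gamma_{\rm A}^*\ge1$ of $\Phi_{\rm A}$ satisfies $\Phi_{\rm A}'(\gamma_{\rm A}^*)=1$ and $\Phi_{\rm A}''(\gamma_{\rm A}^*)>0$.

Thus the limiting system lies at a nondegenerate threshold. The next assumption places the finite system in the critical window.

**Assumption 3.** The $\lambda_i\in[0,\lambda_{\max}]$ are deterministic. Let $m_N(\gamma)=N^{-1}\sum_i(\gamma+\lambda_i)^{-1}$. The function $m_N-m_{\rm A}$ and its derivative are $O(N^{-1/2})$ on compact subsets of $(0,\infty)$, and
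$$\sqrt N\{m_{\rm A}(\gamma_{\rm A}^*)-m_N(\gamma_{\rm A}^*)\}\to\Delta\in\mathbb R .$$

Random spectra are handled by conditioning. Define
$$\gamma_{\rm B}^*=F_{\rm A}(\gamma_{\rm A}^*),\qquad D_*=(\gamma_{\rm A}^*+\gamma_{\rm B}^*)^{-1},\qquad \rho=F_{\rm B}'(\gamma_{\rm B}^*)=1/F_{\rm A}'(\gamma_{\rm A}^*).$$

The functions $m_s$ are smooth and $-m_s'=\mathbb E[(\eta_s')^2]$; see [20] for $s={\rm B}$. Hence $F_s'={\rm Var}(\eta_s')/m_s^2$. Assumption 2 excludes a Gaussian prior and a one-point spectrum, so $F_s'>0$ on $(0,\infty)$. Since $F_{\rm A}\le\lambda_{\max}$, the map $\Phi_{\rm A}$ is bounded and has a next fixed point. Its error $D_+$ is smaller than $D_*$.

### B. Scaling Law

Fix $D_+<D^{\rm stop}<D^{\rm tar}<D_*$. An algorithm *succeeds* if its output $\hat x$ satisfies $\|\hat x-x\|^2\le D^{\rm tar}$. Let $T$ be the number of rounds used if it succeeds, and $T=\infty$ otherwise.

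For the scalar channel $S=\gamma_{\rm B}^*X+\sqrt{\gamma_{\rm B}^*}Z$, define
$$\Omega={\rm Var}\big[(X-\mathbb E[X|S])^2\big]-2\,\mathbb E\big[{\rm Var}(X|S)^2\big],\qquad \kappa=\pi D_*\sqrt{\frac{2}{\Phi_{\rm A}''(\gamma_{\rm A}^*)}}. \tag{12}$$

**Theorem 1.** *Suppose that Assumptions 1–3 hold. Then $\Omega>0$, and there are random variables $Z_N$, determined by the instance and $(n',n'')$, that converge in distribution to $\mathcal N(\rho\Delta,\Omega)$ and have the following properties. Let*
$$T_N^*=\kappa N^{1/4}/\sqrt{Z_N}\quad\text{if }Z_N>0,\qquad T_N^*=\infty\quad\text{otherwise},$$
*and let $0<\epsilon<1/10$.*

- *(Converse) Every sequence of matrix-vector algorithms satisfies*
$$\mathbb P\big(T\le\min\{(1-\epsilon)T_N^*,\,N^{1/2-\epsilon}\}\big)\to0 .$$
- *(Achievability) R-OAMP satisfies $\mathbb P(T>(1+\epsilon)T_N^*)\to0$.*

**Corollary 1.** *Let $t_N\le N^{1/2-\epsilon}$ and $t_N/N^{1/4}\to t\in(0,\infty]$. The largest probability of success within $t_N$ rounds converges to*
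$$Q\left(\frac{\kappa^2/t^2-\rho\Delta}{\sqrt\Omega}\right),$$
*and R-OAMP attains this limit.*

*Proof.* Apply Theorem 1, use the continuity of the limit law, and let the $\epsilon$ in the theorem tend to zero. ∎

**Corollary 2.** *Suppose that Assumption 1 holds, $A$ has independent $\mathcal N(0,1/N)$ elements, and $M=\delta N+\omega\sqrt N+o(\sqrt N)$. Suppose that the smallest solution $\beta$ of $\gamma\{\sigma^2+m_{\rm B}(\gamma)\}=\delta$ is a nondegenerate local maximum of the left-hand side. Then $\gamma_{\rm B}^*=\beta$. For $N^{1/4}\ll t_N\le N^{1/2-\epsilon}$, the smallest failure probability converges to $Q(\omega/(\beta\sqrt\Omega))$, which is (2).*

*Proof.* The Marchenko–Pastur equation is $1/m_{\rm A}=\gamma+\delta/(\sigma^2+m_{\rm A})$. Thus $F_{\rm A}^{-1}(\gamma)=(\delta/\gamma-\sigma^2)^{-1}-\gamma$. The difference $F_{\rm B}-F_{\rm A}^{-1}$ is a smooth positive multiple of $\delta-\gamma\{\sigma^2+m_{\rm B}(\gamma)\}$, which gives Assumption 2.

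The spectrum is bounded with probability tending to one. Moreover, $m_N$ and $m_N'$ differ from their Marchenko–Pastur values at ratio $M/N$ by $O_{\mathbb P}(1/N)$, locally uniformly [21]. Hence Assumption 3 holds with $\Delta=-\omega\,\partial_\delta m_{\rm A}$.

Tangency gives $\delta/\beta^2=-m_{\rm B}'(\beta)=D_*^2(1+\rho)$. Differentiating the Marchenko–Pastur equation gives $-\partial_\delta m_{\rm A}\cdot(D_*^{-2}-\beta^2/\delta)=\beta/\delta$. Together these yield $\rho\Delta=\omega/\beta$. ∎

Such thresholds exist for every finite alphabet and almost every sufficiently small $\sigma^2$. This follows from $\gamma m_{\rm B}(\gamma)\to0$ as $\gamma\to\infty$ and Sard's theorem.

## V. Finite-Length State Evolution

This section concerns an arbitrary matrix-vector algorithm.

### A. Preliminaries

Fix $\Gamma=2/\min_s m_s(1/D_+)$. Call $k$ *admissible* if $k\le\sqrt N$ and $D_k\ge1/\Gamma$. Put $\tau_k=\sqrt{(k+1)/N}$.

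We write $f\lesssim g$ for $f\le(\log N)^Cg$, and $f=\tilde O(g)$ for $|f|\lesssim g$. The symbols $O(\cdot)$ and $\asymp$ hide constants only. Unless stated otherwise, estimates hold with probability tending to one, simultaneously for all admissible $k$.

By Assumption 1, every scalar posterior has a cumulant generating function with bounded second derivative. The posteriors, including the prior, are therefore uniformly sub-Gaussian, and each $S$-derivative of $\eta_s$ is bounded. Both modules satisfy $\partial_\gamma\eta=-\eta''/2-\eta\eta'$. Changing first $\gamma$ and then $S$ gives, for $f\in\{\eta,\eta',\eta'',\partial_\gamma\eta\}$,
$$|f(S,\gamma)-f(\hat S,\hat\gamma)|\le C(1+|S|+|b|)^2(|S-\hat S|+|\gamma-\hat\gamma|). \tag{13}$$
Here the precisions are at most $2\Gamma$, and at least $1/2$ in module A. The prefactor does not involve $\hat S$.

Standard tail bounds show that all elements of $x$ (in both coordinates), $b$, $\tilde b$, $\phi_j$, and $B_s(\gamma)$ for $\gamma\le\Gamma$ are $\tilde O(1)$. They also give $D_0=1+\tilde O(N^{-1/2})$ and
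$$\|\Pi_{j-1}\phi_j\|\lesssim\tau_j,\qquad 2(R_j-1)=\|\phi_j\|^2-1+\tilde O(\tau_j^2)=\tilde O(N^{-1/2}). \tag{14}$$

**Lemma 2.** *Let $K_j$ be predictable matrices with $\sum_j\|K_j\|_{\rm op}^2\le v$ and $\sum_j{\rm Tr}(K_j^{\rm T}K_j)\le v'$. Except with probability $e^{-t}$,*
$$\sqrt N\,\Big\|\sum_jK_j\phi_j\Big\|\le\tfrac32\sqrt{v'}+\sqrt{2vt}.$$

*Proof.* The function $u\mapsto(u^{\rm T}u+v')^{1/2}$ is 1-Lipschitz and has Hessian at most $I/\sqrt{v'}$. Along the partial sums, its increment has conditional mean at most ${\rm Tr}(K_j^{\rm T}K_j)/(2\sqrt{v'})$. By Gaussian concentration, the centered increment is sub-Gaussian with variance proxy $\|K_j\|_{\rm op}^2$. Apply Chernoff's bound. ∎

By stopping, the lemma can be used on the event where its hypotheses hold.

### B. Orthogonality Principle

Let $\mu_k=\eta_{s(k)}(S_k,\gamma_k)$, $\eta_k'=\eta_{s(k)}'(S_k,\gamma_k)$, and $e_k=x-\mu_k$.

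**Lemma 3.** *Let $\Xi$ be $I$, ${\rm diag}(\eta_k')$, or, for even $k$, $\Lambda$. Simultaneously for all $t\in\mathbb R$ and $v\in L_{k+1}$,*
$$|\langle e_k,\Xi(t\mu_k+v)\rangle|\lesssim\tau_k\|t\mu_k+v\|+|t|/N .$$

*Proof.* Fix $k$. We compare the run with a model whose posterior is a product measure.

*Smoothing and discretization.* Let $\iota=N^{-10}$. Generate $b$ from $x'=V^{\rm T}x+\iota g_0$ instead of $V^{\rm T}x$, with $g_0$ standard Gaussian. This changes the law of $(x,V,b)$ by $O(\iota\sqrt N)$ in total variation. We may restrict attention to $\|g_0\|\le2$ and $1/2\le D_0\le2$.

Cover the admissible values of $(D_0,c_1,\dots,c_k)$ by $N^{O(k+1)}$ cubes of side $\iota$, and choose an admissible representative in each. A check accent marks quantities computed from the representative and the actual vectors $\ell_j$.

Let $\mathcal C$ be the event that, for both $x$ and $x'$, the squared norm and the vector of inner products with $\ell_1,\dots,\ell_k$ are within $N^{-9}$ of the representative. Membership in the cube implies $\mathcal C$.

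*Reference model.* Draw $x$ from its prior and, independently, $x'\sim\mathcal N(0,\check D_0I)$. Generate $b$ from $x'$ and run the same algorithm. Write $x^{(j)}=x$ for odd $j$ and $x^{(j)}=x'$ for even $j$. Answer query $j$ with the direction of $(I-P_{j-1})Y_j^{\rm ref}$, where $Y_j^{\rm ref}=\check a_jx^{(j)}+\phi_j$ and the $\phi_j$ are independent standard Gaussian vectors.

*Comparison.* We claim that, on $\mathcal C$, the true law of $x$, $x'$, $b$, the private randomness, and the responses has density at most $N^{O(k+1)}$ relative to the reference law. We use a simple fact: a probability density on the line is at most $N^{O(1)}$ on any fixed interval where its logarithm is $N^{O(1)}$-Lipschitz.

Given $x$, the vector $x'$ is rotation invariant in both models. The true density of $\|x'\|$ is at most $N^{O(1)}$. The reference density is bounded below on $\mathcal C$.

Next condition on $x$, $x'$, and the past. In the true model, $V$ has the Haar law conditioned on earlier products and weighted by $\exp(x^{\rm T}Vx'/\iota^2)$. Composing $V$ with a rotation of $L_{j-1}^\perp$ shows that the response has an $N^{O(1)}$-Lipschitz log-density on its sphere. Rotations that fix $x^{(j)}$ preserve this density. Hence, in both models, the response is uniform given its angle with $(I-P_{j-1})x^{(j)}$.

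On $\mathcal C$, the cotangent of this angle is $q=\check c_j/\check D_j^{1/2}+O(N^{-8})$. This value is bounded, so its true density is at most $N^{O(1)}$. In the reference model, the cotangent is $(q'\sqrt N+Z)/\chi$, where
$$q'=\check a_j\|(I-P_{j-1})x^{(j)}\|=q+O(N^{-8})$$
and $\chi$ is an independent chi variable with $N-j$ degrees of freedom. Its density at $q$ is $\mathbb E[\chi\,\varphi(q\chi-q'\sqrt N)]$, with $\varphi$ the standard normal density. This is bounded below, because $\chi=\sqrt N+O(1)$ with probability at least $1/2$. Multiplying the $k+1$ density ratios proves the claim.

*Concentration in the reference model.* Fix any constant $C'$. The next two bounds are $O(\tau_k\sqrt{\log N})$ and fail with probability at most $N^{-C'(k+1)}$.

First, condition on $b$, the private randomness, and all $Y_j^{\rm ref}$. The elements of $x^{(k)}$ are then independent and uniformly sub-Gaussian. Their mean is $\eta_{s(k)}(S^{\rm ref},\check\gamma_k)$, where $S^{\rm ref}=\sum_{j\in J_k\setminus\{0\}}\check a_jY_j^{\rm ref}$. The subspace $\check\Xi\,{\rm span}(\check\mu_k,L_{k+1})$ is fixed and has dimension at most $k+2$. The projection of the centered vector onto it therefore satisfies the stated bound.

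Second, (6) gives, on $\mathcal C$,
$$S^{\rm ref}-\check S_k=\sum_j\check a_jP_{j-1}\phi_j+\sum_j\check a_j\Big\{\|(I-P_{j-1})Y_j^{\rm ref}\|-(1+\check a_j^2\check D_{j-1})^{1/2}\Big\}\ell_j+O(N^{-8}).$$
Lemma 2 bounds the first sum. Gaussian concentration bounds each expression in braces, and orthonormality with $\sum_j\check a_j^2\le\Gamma$ then bounds the second sum.

Since $\eta$ is Lipschitz in $S$, the desired inequality follows for the checked quantities. Removing the checks costs at most $N^{-2}(\|t\mu_k+v\|+|t|)$. Choose $C'$ large enough to absorb the density ratio and the number of cubes, and sum over $k$. ∎

### C. Recursion

Define the ideal error $e_s^\circ(\gamma)=x-\eta_s(\gamma x+B_s(\gamma),\gamma)$. Its elements are independent in both modules, since
$$e_{\rm A}^\circ(\gamma)=-\{B_{\rm A}(\gamma)+\Lambda^{1/2}n\}/(\gamma+\lambda). \tag{15}$$
With $s=s(k)$, put
$$G_s(\gamma)=\sqrt N\{\|e_s^\circ(\gamma)\|^2-m_s(\gamma)\},$$
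$$M_k=\sqrt N\sum_{j\in J_k}\{a_j^2(\|\phi_j\|^2-1)-2a_j\langle\phi_j,\theta_{j-1}\rangle\},\qquad H_k=G_s(\gamma_k)+m_s'(\gamma_k)M_k .$$
Finally, let $r_k=\|(I-P_{k+1})\mu_k\|$. This measures the part of $\mu_k$ that the algorithm has failed to query.

**Theorem 2.** *Every matrix-vector algorithm satisfies*
$$D_{k+1}=m_{s(k)}(\gamma_k)+H_k/\sqrt N+r_k^2+\tilde O(\tau_k^2+\tau_kr_k). \tag{16}$$
*Moreover, $H_k=\tilde O(1)$, and for $s(j)=s(k)$,*
$$|H_k-H_j|\lesssim|\gamma_k-\gamma_j|^{1/2}+N^{-1/2}. \tag{17}$$

*Proof.* We first prove (17). By (13), an element of $e_s^\circ(\gamma)^2-e_s^\circ(\gamma')^2$ has $L^p$ norm at most $(Cp)^C|\gamma-\gamma'|^{1/2}$. Apply the Marcinkiewicz–Zygmund inequality with $p=\log N$ on a grid of mesh $N^{-2}$, and use the Brownian modulus of continuity between grid points. With Assumption 3, this proves the asserted bounds for $G_s$. The same argument gives
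$$\big\langle\eta_s'(\gamma x+B_s(\gamma),\gamma),\,e_s^\circ(\gamma)^2\big\rangle=-m_s'(\gamma)+\tilde O(N^{-1/2}). \tag{18}$$

By Itô's formula,
$$M_k=2\sqrt N\int_0^{\gamma_k}\langle\vartheta,dB_s\rangle,\qquad \vartheta(\gamma)=B_s(\gamma)-B_s(\gamma_{j-2})-\theta_{j-1}\ \text{ on }(\gamma_{j-2},\gamma_j]. \tag{19}$$
The quadratic variation has rate $4\|\vartheta\|^2=O(1)$. A Brownian time change proves the same bounds for $M_k$, and hence for $H_k$.

We next prove (16). By (5) and (7),
$$\xi:=S_k-\gamma_kx-B_s(\gamma_k)=\sum_{j\in J_k}a_j\{(1-R_j)z_j-\Pi_{j-1}\phi_j\}.$$
Lemma 2 and (14) give $\|\xi\|\lesssim\tau_k$. Since $\eta',\eta''$ are bounded and the elements of $e_s^\circ$ are $\tilde O(1)$,
$$\|e_s^\circ(\gamma_k)\|^2=\|e_k\|^2+2\langle e_k,\eta_k'\xi\rangle+\tilde O(\tau_k^2).$$

The vector $\xi$ lies in ${\rm span}(x,L_k)$. Write $\xi=\alpha x+v$ with $v\in L_k$. Then $\alpha=\langle\xi,\theta_k\rangle$, so (5) and (14) give
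$$2\alpha=M_k/\sqrt N+\tilde O(\tau_k^2).$$
Now write $\xi=\alpha e_k+(\alpha\mu_k+v)$. By Lemma 3, the term in parentheses contributes only $\tilde O(\tau_k^2)$ to $\langle e_k,\eta_k'\xi\rangle$. By (18), the other term contributes $-\alpha m_s'(\gamma_k)+\tilde O(\tau_k^2)$. Hence
$$\|e_k\|^2=m_s(\gamma_k)+H_k/\sqrt N+\tilde O(\tau_k^2).$$

Finally,
$$D_{k+1}=\|e_k\|^2-\|P_{k+1}e_k\|^2+2\langle e_k,(I-P_{k+1})\mu_k\rangle+r_k^2,$$
and Lemma 3 bounds the two middle terms. ∎

When $r_k=o(1)$, equations (4) and (16) give
$$\gamma_{k+1}=F_s(\gamma_k)-\frac{H_k}{\sqrt N\,m_s(\gamma_k)^2}+\tilde O(\tau_k^2+r_k^2). \tag{20}$$
Completing the square in (16) shows that, for every algorithm, (20) holds as an upper bound with $r_k$ deleted.

## VI. Proof of Theorem 1

### A. Two Estimates for R-OAMP

**Lemma 4.** *Let $k\le N^{0.3}$ be admissible and $N^{-0.26}\le u\le N^{-0.2}$. Suppose that $c_j>0$ and $|\hat c_j-c_j|\le\min\{u,c_j/2\}$ for $1\le j\le k$. Then*
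$$|\hat D_k-D_k|+|\hat\gamma_k-\gamma_k|=O(W_k),\qquad W_k=|D_0-1|+\sum_{j\le k}c_j|\hat c_j-c_j|, \tag{21}$$
$$\max\{r_k,-c_{k+1}\}\lesssim u\chi_k,\qquad \chi_k=1+\sum_{j\le k}c_j+\Big(\sum_{j\le k}jc_j^2\Big)^{1/2}. \tag{22}$$

*Proof.* Put $U_j=u\sqrt{j+1}=o(1)$. Define $\hat a_j$ and $\hat Y_j$ by the formulas for $a_j$ and the last expression in (6), with $\hat x_{j-1}$ in place of $P_{j-1}x$. Then $\hat S_j-\hat S_{j-2}=\hat a_j\hat Y_j$.

We have $\|\hat x_j-P_jx\|\le U_j$, $|\hat D_j-D_j|=O(W_j)=O(U_j)$, and
$$|\hat a_j-a_j|=O(|\hat c_j-c_j|+c_jW_j).$$
Summing $|\hat a_j^2-a_j^2|$ proves (21). Summing (6) and using orthonormality gives $\|\hat S_j-S_j\|=O(U_j)$. Also, with $Y_j^\circ=a_jx+\phi_j$, (14) gives
$$\|\hat Y_j-Y_j^\circ\|\lesssim u+c_jU_j. \tag{23}$$

In the rest of this proof, $s=s(k)$ and $\eta_{\rm A}$ uses $\tilde b$. Let $S_j^\circ=\gamma_jx+B_s(\gamma_j)$ and $\mu_j^\circ=\eta_s(S_j^\circ,\gamma_j)$. Then $\|\mu_k-\mu_k^\circ\|\lesssim\tau_k+\sqrt\zeta\lesssim u$.

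Taylor's formula reads
$$\eta(S+aY_j^\circ,\gamma+a^2)-\eta(S,\gamma)=a\eta'(S,\gamma)Y_j^\circ+a^2\Psi,$$
$$\Psi=(Y_j^\circ)^2\int_0^1(1-t)\eta''(S+taY_j^\circ,\gamma)\,dt+\int_0^1\partial_\gamma\eta(S+aY_j^\circ,\gamma+ta^2)\,dt .$$
Apply it at $(S_{j-2}^\circ,\gamma_{j-2},a_j)$ and at $(\hat S_{j-2},\hat\gamma_{j-2},\hat a_j)$. By (13), the first $\Psi$ has norm $\tilde O(1)$, and the two differ by $\tilde O(U_j)$. Using (23), we obtain, in norm,
$$\mu_j^\circ-\mu_{j-2}^\circ-\frac{a_j}{\hat a_j}(\hat\mu_j-\hat\mu_{j-2})=K_j\phi_j+\tilde O(c_ju+c_j^2U_j), \tag{24}$$
where $K_j=a_j\,{\rm diag}\{\eta'(S_{j-2}^\circ,\gamma_{j-2})-\eta'(\hat S_{j-2},\hat\gamma_{j-2})\}$ is predictable.

We have ${\rm Tr}(K_j^2)\lesssim Nc_j^2U_j^2$. Lemma 2, with a union bound over dyadic values of $v=v'$, gives $\|\sum_jK_j\phi_j\|\lesssim u\chi_k$. The remainders in (24) have the same total bound, by Cauchy–Schwarz.

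Sum (24) over $J_k\setminus\{0\}$. The initial terms satisfy $\mu_{-1}^\circ=\hat\mu_{-1}=0$ and $\|\mu_0^\circ-\hat\mu_0\|\lesssim u$, and $\hat\mu_j\in L_k$ for $j<k$. Hence $\mu_k$ is within $\tilde O(u\chi_k)$ of a positive multiple of $\hat\mu_k$ plus a vector in $L_k$.

Since $\hat\mu_k\in L_{k+1}$, this bounds $r_k$. It also bounds $-c_{k+1}$, because $\langle\hat\mu_k,\ell_{k+1}\rangle\ge0$ and Lemma 3 gives $c_{k+1}=\langle\mu_k,\ell_{k+1}\rangle+\tilde O(\tau_k)$. ∎

**Lemma 5.** *For admissible $k\le N^{0.3}$,*
$$h_k=\gamma_{k-1}c_k+\nu_k+\tilde O(N^{-0.26}),$$
*where the $\nu_k$ are i.i.d. centered Gaussian variables with variance $O(N^{-0.48})$.*

*Proof.* Let $\tilde n=n+\sqrt\zeta n'$ and $g'=g-\sqrt\zeta\Lambda^{1/2}\tilde n$. A covariance computation shows that $g'\sim\mathcal N(0,(1+\zeta)\lambda_{\max}I)$ is independent of $(x,V,\tilde n)$.

Set $\nu_k=(-1)^{k+1}\langle g',\ell_k\rangle/\sqrt\zeta$. The vector $\ell_k$ depends on $g'$ only through $\nu_1,\dots,\nu_{k-1}$. By orthonormality, the $\nu_k$ have the stated law. Moreover,
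$$h_k-\nu_k=(-1)^{k+1}\langle\Lambda^{1/2}n,\ell_k\rangle+O(\sqrt\zeta).$$

For even $j$, the definition of $\eta_{\rm A}$ gives $\Lambda^{1/2}n=\gamma_jx-S_j-(\gamma_jI+\Lambda)e_j$. Take the even $j\in\{k-1,k\}$. By Lemma 3, the last term contributes $\tilde O(\tau_k)$. The quantity $\langle\gamma_jx-S_j,\ell_k\rangle$ equals $\gamma_{k-1}c_k$ for odd $k$. For even $k$, it equals $(\gamma_k-1/D_k)c_k=-\gamma_{k-1}c_k$. ∎

### B. Approach to the Fixed Point

Put $d_k=\gamma_k-\gamma_{s(k)}^*$ and $\bar a_k^2=\bar\gamma_k-\bar\gamma_{k-2}$. The maps $\Phi_{\rm A}$ and $\Phi_{\rm B}$ are conjugate, so both have a nondegenerate tangency. Therefore $\gamma_{s(k)}^*-\bar\gamma_k\asymp1/k$ and $\bar a_k\asymp1/k$.

We show by induction that $|\hat c_k-c_k|\le\sqrt\zeta$ for $k\le k_1$. Suppose that this holds through $k<k_1$. For $j\le k$, we then have $c_j\asymp1/j$ and $\chi_j\lesssim1$. Lemma 4 gives $r_j\lesssim\sqrt\zeta$ and $|\gamma_j-\bar\gamma_j|\lesssim\sqrt\zeta$. Thus (20) yields
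$$\gamma_{j+1}=\Phi_{s(j+1)}(\gamma_{j-1})+\tilde O(N^{-1/2}).$$

Since $0<\Phi_s'\le1$ just below $\gamma_s^*$, it follows that $|\gamma_j-\bar\gamma_j|\lesssim(j+1)N^{-1/2}$. Since $|\Phi_s'-1|=O(1/(k+1))$ at the current point, $a_{k+1}^2-\bar a_{k+1}^2=\tilde O(N^{-1/2})$. Hence $|c_{k+1}|=\hat c_{k+1}+\tilde O(N^{-0.3})$. By (22), $c_{k+1}$ is positive, which closes the induction.

Now define
$$Z_N=\sqrt N D_*^2\{\gamma_{k_1}-\Phi_{\rm A}(\gamma_{k_1-2})\}.$$
Near $k=k_1$ we have $-d_k\asymp N^{-1/5}$. Two applications of (20) therefore give
$$Z_N=-\rho H_{k_1-2}-H_{k_1-1}+\tilde O(N^{-0.02}). \tag{25}$$

Let $\varepsilon_{\rm A}=Z_N/(\sqrt ND_*^2)$ and $\varepsilon_{\rm B}=\varepsilon_{\rm A}/\rho$. Consider any algorithm whose first $k_1$ steps are those of R-OAMP. If $d_{k-1},d_k=O(N^{-0.1})$ and $r_{k-1},r_k=o(1)$, then (17), (20), and (25) give, with $s=s(k+1)$,
$$a_{k+1}^2=d_{k+1}-d_{k-1}=\Phi_s(\gamma_{k-1})-\gamma_{k-1}+\varepsilon_s+\tilde O(\zeta+\tau_k^2+r_{k-1}^2+r_k^2). \tag{26}$$
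Without the condition on $d$, (26) holds with $\zeta$ replaced by $N^{-1/2}$. Since $F_{\rm A}$ and $F_{\rm B}$ are increasing, (26) also holds as an upper bound with the $r$-terms deleted and no condition on $r$.

### C. Dispersion

We next find the limit law of $Z_N$. Let $k\in\{k_1-2,k_1-1\}$ and $s=s(k)$. The continuity bound for $G_s$ gives $G_s(\gamma_k)=G_s(\gamma_s^*)+o(1)$.

For each fixed $j\ge1$, Lemma 3 and Section VI-B give $\gamma_j\to\bar\gamma_j$ and
$$\|\theta_{j-1}-\bar\theta_{j-1}\|\to0,\qquad \bar\theta_{j-1}:=e_{s(j)}^\circ(\bar\gamma_{j-2})/\bar D_{j-1}.$$
Set $\bar\theta_{-1}=0$. In (19), replace $\gamma_j,\theta_j$ by $\bar\gamma_j,\bar\theta_j$, and the upper limit by $\gamma_s^*$. Both integrands have norm $O(1)$, and $\sum_j\bar a_j^2<\infty$. Hence the difference of the integrals has vanishing quadratic variation, and $M_k=\bar M_s+o_{\mathbb P}(1)$, where
$$\bar M_s=\sqrt N\sum_{j\ge0:\,s(j)=s}\{\|\beta_j\|^2-\bar a_j^2-2\langle\beta_j,\bar\theta_{j-1}\rangle\},\qquad \beta_j=B_s(\bar\gamma_j)-B_s(\bar\gamma_{j-2}).$$

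Put $q_s=-m_s'(\gamma_s^*)$. The two variables $G_s(\gamma_s^*)-q_s\bar M_s$ are independent. Each is a normalized sum over independent coordinates with bounded fourth moments, so the central limit theorem applies. The limiting means are $-\Delta$ for A and $0$ for B.

It remains to compute the variances. Expectations below are limiting averages over coordinates. The terms of $\bar M_s$ are martingale differences, so
$$v_s:=\lim{\rm Var}(\bar M_s)=\sum_{s(j)=s}\Big(2\bar a_j^4+\frac{4\bar a_j^2}{\bar D_{j-1}}\Big)=2\sum_{s(j)=s}(\bar D_j^{-2}-\bar D_{j-1}^{-2}).$$

Let $e=e_s^\circ(\gamma_s^*)$. We have $\mathbb E[e\eta'']=0$ and $\mathbb E[e\eta'e_s^\circ(\gamma)]=q_s$ for $\gamma\le\gamma_s^*$. For A, this follows from (15). For B, it holds because $e$ has zero mean given the whole observation path up to $\gamma_{\rm B}^*$. Gaussian integration by parts now yields
$$\mathbb E[e^2(\beta_j^2-\bar a_j^2)]=2q_s\bar a_j^4,\qquad \mathbb E[e^2\beta_j\bar\theta_{j-1}]=-2q_s\bar a_j^2/\bar D_{j-1}.$$
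Thus ${\rm Cov}(G_s,\bar M_s)\to q_sv_s$. Also, ${\rm Var}(G_{\rm A})\to2q_{\rm A}$ by (15). The Gaussian limit of $Z_N$ therefore has mean $\rho\Delta$ and variance
$$\rho^2(2q_{\rm A}-q_{\rm A}^2v_{\rm A})+{\rm Var}\big[(X-\mathbb E[X|S])^2\big]-q_{\rm B}^2v_{\rm B}. \tag{27}$$

At the threshold, $\rho q_{\rm A}=q_{\rm B}=D_*^2(1+\rho)$. Hence the trajectory enters (27) only through the telescoping sum $v_{\rm A}+v_{\rm B}=2/D_*^2$. Substitution reduces (27) to $\Omega$.

Finally, $\bar M_{\rm A}$ has zero mean given $n$. Conditioning on $n$ and using (15) gives
$$\Omega\ge2\rho^2\int\frac{\lambda^2}{(\gamma_{\rm A}^*+\lambda)^4}\,dP_\Lambda>0 .$$
Since the limit law is continuous, we may assume below that $\epsilon'\le|Z_N|\le1/\epsilon'$ for an arbitrarily small fixed $\epsilon'>0$.

### D. Converse

Given any algorithm, first run $k_1$ steps of R-OAMP. Then simulate the given algorithm for at most $N^{1/2-\epsilon}$ rounds, and use one more round to query its output. The error of that output is at least the final $D_k$. Throughout, $\tau_k^2=O(N^{-1/2-\epsilon})$.

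Let $k\ge k_1$ be even. By (5), $d_k,d_{k+1}\ge-O(N^{-1/5})$. As long as $d_k\le N^{-0.1}$, the upper bound in (20) gives $d_{k+1}=O(N^{-0.1})$. Inductively, these steps are admissible and $D_k=D_*+o(1)>D^{\rm tar}$. Success therefore requires $d_k>N^{-0.1}$ at some even step. Until then, (26) gives
$$\gamma_{k+2}\le\Phi_{\rm A}(\gamma_k)+\varepsilon_{\rm A}+o(N^{-1/2}). \tag{28}$$

If $Z_N\le-\epsilon'$, then (28) and the monotonicity of $\Phi_{\rm A}$ keep $\gamma_k\le\gamma_{\rm A}^*$. The algorithm fails.

If $Z_N\ge\epsilon'$, the nondecreasing sequence $d_k$ must cross $[-RN^{-1/4},RN^{-1/4}]$ for every fixed $R$. By (28), it enters within $O(N^{-1/2})$ of the left end. Inside, each round advances it by at most $(1+o(1))\{\Phi_{\rm A}''(\gamma_{\rm A}^*)d_k^2/2+\varepsilon_{\rm A}\}$. The number of rounds is thus at least $(1-o(1))$ times the part over this interval of
$$\int_{-\infty}^{\infty}\frac{dt}{\Phi_{\rm A}''(\gamma_{\rm A}^*)t^2/2+\varepsilon_{\rm A}}=T_N^*. \tag{29}$$
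Taking $R$ large proves the converse.

### E. Achievability

Assume $\epsilon'\le Z_N\le1/\epsilon'$ and put $p_k=N^{-1/4}+|d_k|$. Let $k_2$ be the first index with $d_k>N^{-0.17}$. Define $u_k=N^{-0.255}$ for $k<k_2$ and $u_k=N^{-0.22}$ for $k\ge k_2$. We prove that, up to and including the stopping step, $k$ is admissible and
$$c_k\asymp p_k\asymp p_{k-1},\qquad |\hat c_k-c_k|\le u_k. \tag{30}$$
Section VI-B proves this for $k\le k_1$. Suppose that it holds through $k\ge k_1$ and that R-OAMP has not stopped.

*Residuals.* Since $d_j-d_{j-2}=a_j^2\asymp p_j^2$, only $O(1/q)$ indices have $p_j\in[q,2q]$. Summing over dyadic $q$ gives $k=O(N^{1/4})$ and $\sum_jc_j\lesssim1$. It also gives $j=O(1/p_j)$ whenever $d_j\le0$. By telescoping, $\sum_{j:\,d_j>0}c_j^2=O(p_k)$. Together these imply $\chi_k^2\lesssim N^{1/4}p_k$.

For $j\ge k_2$, we have $N^{-0.17}=O(p_j)$. Thus $u_j=o(c_j)$ in both ranges, and Lemma 4 gives, for $j\le k$,
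$$\big(\max\{r_j,-c_{j+1}\}\big)^2\lesssim u_j^2N^{1/4}p_j\lesssim N^{-0.01}p_j^2. \tag{31}$$

*The next true coefficient.* By (21), $D_k\ge D^{\rm stop}-o(1)>D_+$. Hence $\gamma_k\le1/D_+$, and (16) makes $k+1$ admissible. Equation (16) at $k-1$ also keeps $\gamma_{k-1}$ a fixed distance below the next fixed point. Therefore $\Phi_{s(k+1)}(\gamma_{k-1})-\gamma_{k-1}\asymp d_{k-1}^2$.

By (31), the error in (26) is $o(p_{k-1}^2)$. Here we use its local form if $|d_{k-1}|\le N^{-0.1}$ and its general form otherwise. So $a_{k+1}^2\asymp p_{k-1}^2$. Equation (20) and $F_s'>0$ give $p_{k+1}\asymp p_k$, and (31) forces $c_{k+1}>0$.

The constants in these comparisons depend only on $F_{\rm A}$, $F_{\rm B}$, $D^{\rm stop}$, and $\epsilon'$. They do not accumulate along the induction.

*The next estimated coefficient.* Lemma 5 and (11) always give
$$|\hat h_{k+1}-\gamma_kc_{k+1}|\lesssim N^{-0.23}.$$
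If $k+1<k_2$, this improves to $N^{-0.26}$, as follows. In that case $p_k=O(N^{-0.17})$ and $Kp_k\to0$. Over the averaging window, $p_j\asymp p_k$, and the precisions of each parity vary by $O(Kp_k^2)$. Subtract (26) at two indices of the window and divide by $a_j+a_{k+1}\asymp p_k$. The first bound in (31) gives
$$|a_j-a_{k+1}|\lesssim Kp_k^2+\zeta/p_k+N^{-0.26}\lesssim N^{-0.26}.$$
Thus $\gamma_{j-1}c_j$ varies by $\tilde O(N^{-0.26})$ over the window. The averaged noise is $\tilde O(N^{-0.24}/\sqrt K)=\tilde O(N^{-0.26})$. So $\bar h_{k+1}$ has the claimed accuracy, and (11) selects it because $|\bar h_{k+1}-h_{k+1}|\lesssim N^{-0.24}$.

Let $E=N^{-0.26}$ if $k+1<k_2$, and $E=N^{-0.23}$ otherwise. By (21) and the preceding bounds, for all $j\le k+1$,
$$|\hat c_j-c_j|\le\tilde O(E)+Cc_jW_{j-1},\qquad W_j\le(1+Cc_j^2)W_{j-1}+c_j\tilde O(E).$$
Since $\sum_jc_j^2\le D_0$ and $\sum_jc_j\lesssim1$, Gronwall's inequality gives $W_k\lesssim E$. Hence $|\hat c_{k+1}-c_{k+1}|=\tilde O(E)\le u_{k+1}$, which completes the induction.

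*Conclusion.* The bound $k=O(N^{1/4})$ forces R-OAMP to stop. At the stopping step,
$$\|\hat x_k-x\|^2=D_k+\sum_{j\le k}(\hat c_j-c_j)^2=\hat D_k+o(1)<D^{\rm tar}.$$
Only $O(N^{1/5})$ steps have $k\le k_1$ or $|d_k|>N^{-0.1}$. At every other even step, (26) and (31) give
$$d_{k+2}-d_k=(1+o(1))\{\Phi_{\rm A}''(\gamma_{\rm A}^*)d_k^2/2+\varepsilon_{\rm A}\}.$$
By (29), the number of rounds is $(1+o(1))T_N^*$. This proves Theorem 1. ∎
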